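# Cut-Offs in Leaderless Rendez-Vous Protocols: Many Parameters and Optimal Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cut-off of a rendez-vous protocol is a number $B$ such that every population of at least $B$ agents can be moved from the initial state to the final state. Balasubramanian, Esparza and Raskin showed that the existence of a cut-off is decidable in polynomial time, even for Petri nets, and that the least cut-off has polynomially many bits. We strengthen both results. For a Petri net whose initial and final markings depend linearly on any number of parameters, we compute in polynomial time a cone and a lattice that describe the successful parameter values up to a boundary layer. This puts the cut-off problem with many parameters in P. We also determine the worst-case size of the least cut-off up to an absolute constant. It is $\Theta(4^d)$ for protocols with $d$ states. For nets with $d$ places whose transitions consume and produce at most $w$ tokens it is $\Theta(w^{2d})$, however many transitions there are and however large the markings are. For bounded-loss cut-offs of protocols the optimal bound is $\Theta(2^d)$.

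## 1. Introduction

A protocol for anonymous agents may fail on small populations and yet work on all large ones. Two questions then arise: how to recognize this situation, and how large the population has to be.

Horn and Sangnier [HS20] formalized the first question as the *cut-off problem* for rendez-vous protocols. They placed the leaderless case in EXPSPACE, and gave protocols whose least cut-off is exponential. Balasubramanian, Esparza and Raskin [BER23] proved that the problem is P-complete. Their algorithm, recently used as a subroutine in [RS26], decides for a Petri net and markings $M,M'$ whether $nM'$ is reachable from $nM$ for all large $n$. They also bounded the least cut-off by $2^{s^{O(1)}}$, where $s$ is the size of the net and the markings.

These results concern a single parameter $n$, so they do not cover a protocol with several initial states that are populated independently. They also leave an unspecified polynomial in the exponent. We remove both limitations, as shown in Table 1.

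| | [BER23] | This paper |
|---|---|---|
| Existence of a cut-off is in P | one parameter | any number of parameters |
| Least cut-off, protocols with $d$ states | $2^{s^{O(1)}}$ | $\Theta(4^d)$ |
| Least cut-off, nets with $d$ places and arity $w$ | $2^{s^{O(1)}}$ | $\Theta(w^{2d})$ |
| Least bounded-loss cut-off, protocols | no bound stated | $\Theta(2^d)$ |

*Table 1. Earlier upper bounds and the worst-case bounds proved here.*

Our results come from a Threshold Lemma, which replaces the Scaling and Insertion Lemmas of [BER23]. As in that paper, we build a run by filling the places with tokens, firing a solution of the marking equation, and emptying the places again. The algorithm adapts the fixed-point procedure of Fraca and Haddad [FH15] for continuous nets.

To obtain the optimal bound, two losses must be avoided. The first occurs in solving the marking equation. Bounds on the diagonal Frobenius number [AH10, GMP25] ask for slack in all variables simultaneously, which would cost a factor growing with $d$. We show that only one variable needs large slack. The second loss occurs in ordering the transitions. The Steinitz lemma, applied to workflow nets in [BMO22], asks for the same buffer in every place, again growing with $d$. We use a weighted version, going back to Banaszczyk [Ban90], and assign the smallest buffers to the places that are hardest to fill.

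Section 2 fixes notation and states the main theorems. Section 3 treats the marking equation, and Section 4 turns its solutions into runs. Section 5 contains the algorithm and the lower bounds, and Section 6 deals with bounded loss.

## 2. Preliminaries

Vectors are compared componentwise. We write $\mathbf 1$ for the all-ones vector, $\mathbf 1_I$ for the indicator vector of $I$, $\mathbf 1_i$ for a unit vector, and $\|\cdot\|$ for the Euclidean norm. Multisets are written as sums, such as $2p+q$. Numbers in inputs are encoded in binary.

### 2.1. Petri nets and rendez-vous protocols

A *Petri net* has finite sets $P$ of places and $T$ of transitions, and matrices $\mathit{Pre},\mathit{Post}\in\mathbb N^{P\times T}$. Its incidence matrix is $\mathcal A=\mathit{Post}-\mathit{Pre}$, with columns $a_t$. A transition $t$ is enabled at a marking $X\in\mathbb N^P$ if $X\ge \mathit{Pre}[\cdot,t]$, and firing it leads to $X+a_t$. We write $X\xrightarrow{\sigma}X'$ for a run along $\sigma\in T^*$, and $X\xrightarrow{*}X'$ if some such run exists. A run satisfies the *marking equation* $X'=X+\mathcal A\vec\sigma$, where $\vec\sigma$ counts the occurrences of each transition. Runs can be added: $X\xrightarrow{*}X'$ and $Y\xrightarrow{*}Y'$ imply $X+Y\xrightarrow{*}X'+Y'$. The *reverse net* exchanges $\mathit{Pre}$ and $\mathit{Post}$.

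A net has *arity* $w$ if every transition consumes at most $w$ tokens in total and produces at most $w$ tokens in total. Throughout the paper,

$$d=|P|\ge 1,\qquad w\ge2,\qquad \Delta=w^d,\qquad B_0=5\cdot10^4\,w^{2d}.$$

A *rendez-vous protocol* has a finite set of states, among them $\mathit{init}$ and $\mathit{fin}$, and rules $(p,!a,p')$ and $(q,?a,q')$. Two such rules with the same message $a$ let two agents move from $p,q$ to $p',q'$. A protocol is therefore a net of arity 2 on its states, with transitions $p+q\to p'+q'$. Every set of transitions of this form comes from a protocol: use a separate message for each.

For $U\subseteq T$, let $\mathcal A_U$ consist of the columns indexed by $U$, and let $P_U$ be the set of input and output places of $U$. Put

$$\operatorname{cone}(U)=\mathcal A_U\mathbb R_{\ge0}^U,\qquad \operatorname{cone}^\circ(U)=\mathcal A_U\mathbb R_{>0}^U,\qquad \operatorname{lat}(U)=\mathcal A_U\mathbb Z^U .$$

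The set $\operatorname{cone}^\circ(U)$ is the relative interior of $\operatorname{cone}(U)$.

We call $U$ *startable from* $M$ if it can be listed so that every input place of every transition is marked by $M$ or is an output place of an earlier transition. The transitions of a run from $M$ form such a set. Unions of startable sets are startable, and the largest startable subset of a given set can be found greedily.

### 2.2. Families and the cut-off problem

A *family* is a list of pairs of markings $(M_1,M_1'),\dots,(M_k,M_k')$. For $z\in\mathbb N^k$ let $M(z)=\sum_i z_iM_i$ and $M'(z)=\sum_i z_iM_i'$, and let

$$S=\{z\in\mathbb N^k: M(z)\xrightarrow{*}M'(z)\}.$$

A number $B\in\mathbb N$ is a *cut-off* if every $z\in\mathbb N^k$ with $z\ge B\mathbf 1$ belongs to $S$. The case $k=1$ is the definition of [BER23]. A cut-off of a protocol is a cut-off of the single pair $(\mathit{init},\mathit{fin})$.

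**Example 2.1.** Take the transitions $p+q\to2f$, $p+f\to2f$ and $2q\to2f$. The pair $(p,f)$ has no cut-off, since $np$ enables nothing. Neither has $(q,f)$, since $nq$ reaches $nf$ only for even $n$. Yet the family of both pairs has cut-off 1. Fire $p+q\to 2f$ once if the number of agents in $q$ is odd, empty $q$ in pairs, and then empty $p$.

We can now state the main results.

**Theorem 2.2.** *Given a net and a family, one can compute in polynomial time a rational polyhedral cone $C\subseteq\mathbb R^k_{\ge0}$, presented as the projection of a linear system, and a basis of a lattice $\Lambda\subseteq\mathbb Z^k$, such that*

$$(B_0z^*+C)\cap\Lambda\ \subseteq\ S\ \subseteq\ C\cap\Lambda$$

*for every integer point $z^*$ in the relative interior of $C$.*

Inclusions of this shape are classical for finitely generated monoids [Kho92]. What matters here is the running time and the size of the translation.

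**Corollary 2.3.**

1. *The existence of a cut-off for a family is decidable in polynomial time, with $k$ part of the input. If there is a cut-off, then $B_0$ is one.*
2. *For a single pair $(M,M')$ one can compute in polynomial time a number $g\in\mathbb N$ such that, for every $n\ge B_0$, we have $nM\xrightarrow{*}nM'$ if and only if $n\in g\mathbb Z$.*

**Theorem 2.4.** *Among instances that have a cut-off, the maximum of the least cut-off lies*

1. *between $(w^d-1)^2+1$ and $5\cdot10^4\,w^{2d}$, for families over nets with $d$ places and arity $w$;*
2. *between $(2^{d-1}-1)^2+1$ and $5\cdot10^4\cdot4^d$, for protocols with $d\ge2$ states.*

*The lower bound in (1) needs only one pair. For single pairs of nonzero markings, the maximum is $(1+o(1))\,w^{2d}$ as $w\to\infty$, uniformly in $d$.*

## 3. Solving the marking equation

In this section we ignore the order of transitions. We begin with a special case of Schinzel's determinant inequality [Sch78].

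**Proposition 3.1.** *Every minor of $\mathcal A$ has absolute value at most $\Delta$.*

*Proof.* Each column is a sum of $w$ vectors that have at most one entry $1$, at most one entry $-1$, and zeros elsewhere. Matrices with such columns are totally unimodular. By multilinearity, a minor of order $r\le d$ is a sum of $w^r$ terms in $\{-1,0,1\}$. ∎

### 3.1. Lattice points deep in a cone

We use two facts about lattices.

- If $W\subseteq\mathbb R^s$ is a rational subspace, the dual of the lattice $W\cap\mathbb Z^s$ is the orthogonal projection of $\mathbb Z^s$ onto $W$.
- If a lattice has rank $n\geq 1$ and $u$ is a shortest nonzero vector of its dual, then every point of its span is within distance $n/(2\|u\|)$ of the lattice. This is the transference theorem of [Ban93].

**Lemma 3.2.** *Let $A\in\mathbb Z^{r\times s}$ have rank $r\ge1$, with all minors of order $r$ at most $\Delta$ in absolute value. Let $v\in A\mathbb Z^s$. Suppose that $v-Ay\in A\mathbb R^s_{\ge0}$ for every real $y\ge0$ with $\|y\|_1\le\Delta+s^3\sqrt\Delta$. Then $v\in A\mathbb N^s$.*

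The idea is that the integer solutions of $Ax=v$ can be very sparse in only one direction. Slack $\Delta$ in a single variable handles that direction, and slack of order $\sqrt\Delta$ handles all the others. Related comparisons of lattice width with subdeterminants appear in [CKPW24].

*Proof.* Let $W=\ker A$ and $\Gamma=W\cap\mathbb Z^s$. If $W=0$, the unique solution of $Ax=v$ is both integral and nonnegative.

Otherwise, let $u_1$ be a shortest nonzero vector of the dual lattice $\Gamma^*$, and let $\phi_1\in\mathbb Z^s$ project onto it. By minimality, $\langle\phi_1,\Gamma\rangle=\mathbb Z$. Put

$$W_1=W\cap\phi_1^\perp,\qquad \Gamma_1=W_1\cap\mathbb Z^s,\qquad \rho=s^2\sqrt\Delta .$$

**First step: every point of $W_1$ is within distance $\rho$ of $\Gamma_1$.** Assume $W_1\ne0$. Let $u_2$ be a shortest nonzero vector of $\Gamma_1^*$, and let $\phi_2\in\mathbb Z^s$ have projection $u_2$ on $W_1$. The projection of $\phi_2$ on $W$ is $u_2+\theta u_1$ for some $\theta$. After subtracting an integer multiple of $\phi_1$ we may assume $|\theta|\le1/2$. Minimality of $u_1$ gives $\|u_1\|^2\le\|u_2\|^2+\|u_1\|^2/4$, so $\|u_1\|\le2\|u_2\|$.

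Append the rows $\phi_1,\phi_2$ to $A$. The result is an integer matrix of rank $r+2$, so some minor of order $r+2$ has absolute value at least 1. Row operations replace $\phi_1,\phi_2$ by $u_1,u_2$ without changing this minor. Expanding along these two rows,

$$1\le\Delta\|u_1\|_1\|u_2\|_1\le2s\Delta\|u_2\|^2 .$$

By transference, the distance in question is at most $\frac s2\sqrt{2s\Delta}\le\rho$.

**Second step: the polyhedron $Q=\{x:Ax=v,\ x\ge\rho\mathbf 1\}$ has a point with $\langle\phi_1,x\rangle\in\mathbb Z$.** The hypothesis with $y=\rho\mathbf 1$ shows that $Q$ is nonempty. If $\langle\phi_1,\cdot\rangle$ is unbounded below on $Q$, the claim follows from convexity.

Otherwise let $\mu$ be its minimum. By linear programming there is an optimal basis $J$ whose vector of reduced costs

$$\lambda=\phi_1-A^\top (A_J^{-1})^\top(\phi_1)_J$$

is nonnegative, and $\langle\phi_1,x\rangle=\mu+\langle\lambda,x-\rho\mathbf 1\rangle$ on $Q$. The entries of $\lambda$ are integer multiples of $1/\det A_J$. They are not all zero, because $\phi_1$ is not in the row space of $A$. Hence $\lambda_t\ge1/\Delta$ for some $t$.

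The hypothesis with $y=\rho\mathbf 1+\Delta\mathbf 1_t$ gives a point of $Q$ with $x_t\ge\rho+\Delta$. Its value is at least $\mu+1$. By convexity all values in $[\mu,\mu+1]$ are attained.

**Third step: rounding.** Take $x$ from the second step. Since $v\in A\mathbb Z^s$ and $\langle\phi_1,\Gamma\rangle=\mathbb Z$, there is $x'\in\mathbb Z^s$ with $Ax'=v$ and $\langle\phi_1,x'\rangle=\langle\phi_1,x\rangle$. Then $x-x'\in W_1$, so some point of $x'+\Gamma_1$ is within distance $\rho$ of $x$. This point is an integer solution, and it is nonnegative because $x\ge\rho\mathbf 1$. ∎

### 3.2. Solutions above a prescribed vector

Let $E=64(\log_2\Delta)^3\sqrt\Delta$. Since $x^32^{-x/2}<33$ for $x\ge0$, we have $E\le2112\,\Delta$.

**Lemma 3.3.** *Let $U\subseteq T$, let $b\in\operatorname{cone}^\circ(U)$ be an integer vector, and let $c\in\operatorname{cone}(U)$ and $y\in\mathbb N^U$. Suppose that $nb+c\in\operatorname{lat}(U)$ and*

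$$n\ge\Delta\,(\|y\|_1+\Delta+E).$$

*Then $nb+c=\mathcal A_Ux$ for some integer vector $x\ge y$.*

*Proof.* Let $r$ be the rank of $\mathcal A_U$. If $r=0$, take $x=y$. Otherwise keep only $r$ independent rows. This projection is injective on the column space, so we may work in $\mathbb R^r$.

We first select few columns. Any $r$ independent columns generate a sublattice of $\mathbb Z^r$ of index at most $\Delta$. Adding a column outside the current lattice at least halves the index. So some $V_0\subseteq U$ of size at most $r+\log_2\Delta$ generates $\operatorname{lat}(U)$.

For small $\varepsilon>0$, the vector $b-\varepsilon\sum_{t\in V_0}a_t$ lies in $\operatorname{cone}(U)$. By Carathéodory's theorem, this vector and $c$ are each nonnegative combinations of at most $r$ columns. Adding these columns to $V_0$ gives a set $V$ such that

- $\operatorname{lat}(V)=\operatorname{lat}(U)$ and $c\in\operatorname{cone}(V)$;
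- $b$ is an interior point of $\operatorname{cone}(V)$;
- $s:=|V|\le3r+\log_2\Delta\le4\log_2\Delta$.

We claim that

$$\Delta b-a_t\in\operatorname{cone}(V)\qquad\text{for every }t\in U. \tag{1}$$

Each facet of $\operatorname{cone}(V)$ is defined by an inequality $f\ge0$, where $f(\cdot)=\pm\det(F,\cdot)$ and $F$ consists of $r-1$ columns from $V$. We have $f(b)\ge1$, because $b$ is integral and interior. We have $f(a_t)\le\Delta$ by Proposition 3.1. So $\Delta b-a_t$ satisfies every facet inequality, which proves (1).

Let $v=nb+c-\mathcal A_Uy\in\operatorname{lat}(V)$. Let $y'\ge0$ be supported in $V$, with $\|y'\|_1\le\Delta+s^3\sqrt\Delta\le\Delta+E$. Then

$$v-\mathcal A_Vy'=c+\sum_{t\in U}(y_t+y'_t)(\Delta b-a_t)+\bigl(n-\Delta\|y+y'\|_1\bigr)b,$$

which lies in $\operatorname{cone}(V)$ by (1). Lemma 3.2 gives $v\in\mathcal A_V\mathbb N^V$. Adding $y$ to this solution gives $x$. ∎

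## 4. The Scheduling and Threshold Lemmas

### 4.1. The Scheduling Lemma

We need a Steinitz lemma whose bound on the $j$-th coordinate depends only on $j$. Dimension-free statements of this kind, and the method of projecting out thin directions, are due to Banaszczyk [Ban90]. We include a proof with explicit constants.

**Lemma 4.1.** *Vectors $v_1,\dots,v_N\in[-1,1]^d$ with sum zero can be ordered so that every partial sum $s$ satisfies $|s(j)|\le12j^3$ for all $j$.*

*Proof.* Put $u_i(j)=v_i(j)/j^3$. It suffices to order the $u_i$ so that all partial sums have Euclidean norm at most 12. Let

$$K=\prod_{j=1}^d[-j^{-2},j^{-2}],\qquad h(\nu)=\max_{x\in K}\langle x,\nu\rangle=\sum_j|\nu(j)|\,j^{-2}.$$

Every $u_i$ belongs to $K$.

**Rounding.** Any coefficients $\lambda_i\in[0,1]$ can be rounded to $\{0,1\}$, keeping the integral ones fixed, so that $\sum_i\lambda_iu_i$ changes by an element of $K$.

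To see this, go through $j=d,d-1,\dots,1$. While more than $j$ coefficients are fractional, move them along a linear dependency among the first $j$ coordinates of their vectors, until one more coefficient becomes integral. Finally round the remaining fractional coefficient, if there is one. Coordinate $j$ is unchanged up to the end of stage $j$. Afterwards at most $j$ coefficients move, so it changes by at most $j\cdot j^{-3}$.

**Claim.** *Let $\pi$ be the orthogonal projection onto a subspace $V$. Let $I$ be a set of indices, let $a\in\mathbb R^d$, and put $a'=a+\sum_{i\in I}u_i$. Suppose $\pi a,\pi a'\in4\pi K$. Then $I$ can be ordered so that, for each partial sum $s$ on the way from $a$ to $a'$, some orthonormal basis $(\nu_l)$ of $V$ satisfies $|\langle s,\nu_l\rangle|\le7h(\nu_l)$ for all $l$.*

We use induction on $\dim V+|I|$. If $V=0$ or $|I|\le1$, any basis works. Otherwise consider $Z=a+\sum_{i\in I}[0,1]\,u_i$.

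*Case 1: $\pi Z$ meets $\pi K$.* Take the coefficients of a point of $Z$ that projects into $\pi K$. Set one coefficient to 1 and another to 0, and round the rest. This moves the point by an element of $3K$. We obtain $\emptyset\ne J\subsetneq I$ with $\pi(a+\sum_{i\in J}u_i)\in4\pi K$. Apply the induction hypothesis to $J$ and then to $I\setminus J$, and concatenate the two orders.

*Case 2: $\pi Z$ and $\pi K$ are disjoint.* By separation there is a unit vector $\nu\in V$ with $\langle x,\nu\rangle\ge h(\nu)$ for all $x\in Z$. If $x\in Z$, then also $a+a'-x\in Z$. Since $\langle a+a',\nu\rangle\le8h(\nu)$, it follows that

$$h(\nu)\le\langle x,\nu\rangle\le7h(\nu)\qquad\text{for all }x\in Z.$$

Apply the induction hypothesis to $V\cap\nu^\perp$, with the same $a$ and $I$. All partial sums lie in $Z$, so we can add $\nu$ to each of the resulting bases. This proves the claim.

Now take $V=\mathbb R^d$, $a=0$ and all indices. Let $\zeta=\sum_{j\le d}j^{-2}<1.65$. By Cauchy–Schwarz, each partial sum satisfies

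$$\|s\|^2\le49\sum_lh(\nu_l)^2\le49\,\zeta\sum_j j^{-2}\sum_l\nu_l(j)^2=49\,\zeta^2<144 .\qquad∎$$

Given a numbering $j:P_U\to\{1,\dots,|P_U|\}$ of the places of $U$, define its *buffer* $H$ by $H(p)=25w\,j(p)^3$ on $P_U$, and $H(p)=0$ elsewhere.

**Lemma 4.2 (Scheduling Lemma).** *If $X,X'\ge H$ and $X'=X+\mathcal A_Uy$ for some $y\in\mathbb N^U$, then $X\xrightarrow{*}X'$.*

*Proof.* Assume $y\neq 0$. Let $t_1,\dots,t_N$ list the transitions with the multiplicities $y$, and let $\bar a=(X'-X)/N$ be their average effect. Order them by Lemma 4.1, applied to the vectors $(a_{t_i}-\bar a)/(2w)$ restricted to $P_U$.

After $i$ steps, a place $p\in P_U$ holds at least

$$(1-i/N)X(p)+(i/N)X'(p)-24w\,j(p)^3\ \ge\ w$$

tokens. Hence the next transition is always enabled. ∎

### 4.2. Filling the buffer

Suppose $U$ is startable from $M$. Then the places of $P_U$ not marked by $M$ can be listed as $p_1,\dots,p_e$ so that each $p_i$ is an output of a transition of $U$ whose inputs are marked by $M$ or lie in $\{p_1,\dots,p_{i-1}\}$. Call this a *filling order*.

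**Lemma 4.3.** *Suppose the numbering satisfies $j(p_i)\le2(e-i+1)$ for all $i$. Then there is a run $n_1M\xrightarrow{\alpha}X$ with $\alpha\in U^*$, $X\ge H$, and*

$$|\alpha|\le20800\,w^e,\qquad n_1\le10400\,w^{e+1}+25wd^4 .$$

*Proof.* A token in a place marked by $M$ costs one copy of $M$ and no steps. We claim that a token in $p_i$ can be produced from $w^i$ copies of $M$ in at most $2w^{i-1}-1$ steps.

For $i=1$, one step suffices. For $i>1$, produce each of the at most $w$ input tokens separately and then fire the transition. This takes at most $w(2w^{i-2}-1)+1\le2w^{i-1}-1$ steps.

Now add up one such run for each token of $H$. Substituting $l=e-i+1$ and using $\sum_{l\ge1}l^32^{1-l}=52$, we get

$$\sum_{i=1}^eH(p_i)\,w^{i-1}\le200\,w^e\sum_{l\ge1}l^3w^{1-l}\le10400\,w^e .$$

The places marked by $M$ need at most $25wd^4$ further copies. Both bounds follow. ∎

### 4.3. The Threshold Lemma

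We say that $U$ *links* $M$ to $M'$ if

- $U$ is startable from $M$;
- in the reverse net, $U$ is startable from $M'$;
- $M'-M\in\operatorname{cone}^\circ(U)$.

These are the conditions by which [FH15] characterize continuous runs with support $U$.

**Lemma 4.4 (Threshold Lemma).** *Suppose $U$ links $M$ to $M'$, and let $L,L'$ be markings with $L'-L\in\operatorname{cone}(U)$. If $n\ge B_0$ and $n(M'-M)+L'-L\in\operatorname{lat}(U)$, then*

$$nM+L\xrightarrow{*}nM'+L' .$$

*If $M$ and $M'$ are nonzero, $B_0$ can be replaced by $(1+\varepsilon_w)w^{2d}$, where $\varepsilon_w$ depends only on $w$ and tends to $0$ as $w\to\infty$.*

*Proof.* Take a filling order $p_1,\dots,p_e$ for $M$, and a filling order $p'_1,\dots,p'_{e'}$ for $M'$ in the reverse net. Number $P_U$ by first occurrence in the sequence

$$p_e,\ p'_{e'},\ p_{e-1},\ p'_{e'-1},\ \dots,$$

continuing with the longer list when one is exhausted, and putting all other places last. This numbering satisfies the hypothesis of Lemma 4.3 for both orders. We prove the conclusion for all $n\ge n_0$, where

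$$n_0=\Delta\bigl(20800(w^e+w^{e'})+\Delta+E\bigr).$$

**First stage: the two ends.** Lemma 4.3, applied to the net and to its reverse, gives runs over $U$

$$n_1M\xrightarrow{\alpha}X,\qquad X'\xrightarrow{\beta}n_2M',\qquad\text{with }X,X'\ge H.$$

Since $\Delta\ge wd$ and $E\ge64d^3$, we have $n_1,n_2\le n_0\le n$. Hence

$$nM+L\xrightarrow{\alpha}Y:=X+(n-n_1)M+L,\qquad Y':=X'+(n-n_2)M'+L'\xrightarrow{\beta}nM'+L'.$$

**Second stage: the marking equation.** Apply Lemma 3.3 with $b=M'-M$, $c=L'-L$ and $y=\vec\alpha+\vec\beta$. Its bound on $n$ holds by the choice of $n_0$. We obtain an integer vector $x\ge y$ with $\mathcal A_Ux=nb+c$. Therefore $Y'=Y+\mathcal A_U(x-y)$.

**Third stage: the middle.** Since $Y,Y'\ge H$, the Scheduling Lemma gives $Y\xrightarrow{*}Y'$. This completes the run.

It remains to bound $n_0$. We always have $e,e'\le d$, so

$$n_0\le(41600+1+2112)\Delta^2\le B_0.$$

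If $M,M'\ne0$, then $e,e'\le d-1$, and $n_0\le(1+41600/w+E/\Delta)\Delta^2$. Since $\Delta\ge w$, the ratio $E/\Delta$ tends to 0 as $w\to\infty$, uniformly in $d$. ∎

## 5. The cut-off problem for families

### 5.1. Polynomial time algorithm

Let $D$ be the matrix with columns $M_i'-M_i$. The algorithm maintains a set $I$ of parameters and a set $U$ of transitions. Initially $I=\{1,\dots,k\}$ and $U=T$. It repeats the following steps until nothing changes.

1. Replace $U$ by its largest subset that is startable from $M(\mathbf 1_I)$.
2. Replace $U$ by its largest subset that is startable from $M'(\mathbf 1_I)$ in the reverse net.
3. Consider the real solutions of $Dz=\mathcal Ax$, with $z\ge0$ supported in $I$ and $x\ge0$ supported in $U$. Delete from $I$ and $U$ every index at which all solutions vanish.

It then returns

$$C=\{z\in\mathbb R^k_{\ge0}:\ z\text{ is supported in }I,\ Dz\in\operatorname{cone}(U)\},\qquad \Lambda=\{z\in\mathbb Z^k:Dz\in\operatorname{lat}(U)\}.$$

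*Proof of Theorem 2.2.* There are at most $k+|T|+1$ rounds, and Step 3 needs one linear program per index. A basis of $\Lambda$ is obtained from Hermite normal forms, in polynomial time [KB79].

For every run $M(z)\xrightarrow{\sigma}M'(z)$, each step preserves the property that $z$ is supported in $I$ and $\sigma\in U^*$. The marking equation then gives $S\subseteq C\cap\Lambda$.

For the other inclusion, consider the final sets $I$ and $U$. Adding up solutions from Step 3 gives a solution $(z^\circ,x^\circ)$ whose supports are exactly $I$ and $U$. Let $z^*$ be an integer point in the relative interior of $C$. Then $z^*-\varepsilon z^\circ\in C$ for some $\varepsilon>0$. Hence $z^*$ has support $I$, and $Dz^*\in\operatorname{cone}^\circ(U)$. Since Steps 1 and 2 no longer change $U$, it follows that $U$ links $M(z^*)$ to $M'(z^*)$.

Now let $z\in(B_0z^*+C)\cap\Lambda$. Then $c=z-B_0z^*$ belongs to $C\cap\mathbb N^k$. Apply the Threshold Lemma to $M(z^*)$ and $M'(z^*)$, with $n=B_0$, $L=M(c)$ and $L'=M'(c)$. It gives $z\in S$. ∎

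*Proof of Corollary 2.3.* (1) We show that a cut-off exists if and only if every unit vector lies in $C\cap\Lambda$. This condition can be checked in polynomial time.

If $B$ is a cut-off, then $B\mathbf 1+n\mathbf 1_i\in C\cap\Lambda$ for all $n\ge0$. Taking a difference gives $\mathbf 1_i\in\Lambda$. Dividing by $n$ and passing to the limit gives $\mathbf 1_i\in C$.

Conversely, the condition implies $C=\mathbb R^k_{\ge0}$ and $\Lambda=\mathbb Z^k$. Theorem 2.2 with $z^*=\mathbf 1$ then shows that $B_0$ is a cut-off.

(2) If $C=\{0\}$, take $g=0$. Otherwise $C=\mathbb R_{\ge0}$. Take $z^*=1$, and let $g$ be the nonnegative generator of $\Lambda$. ∎

The problem in (1) is P-complete, since it is P-hard already for protocols [BER23].

**Remark 5.1.** The result covers protocols with initial states $q_1,\dots,q_k$ and a set $F$ of final states. Add a place $f$ and transitions $q\to f$ for $q\in F$, and use the pairs $(q_i,f)$. The new transitions can always be postponed to the end of a run.

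**Remark 5.2.** It is essential that all parameters are large. The family $(0,0),(L,L')$ has all but finitely many vectors in $S$ if and only if $L\xrightarrow{*}L'$. That variant is therefore Ackermann-hard [CO21, Ler21].

### 5.2. The size of the least cut-off

The lower bounds combine a ladder of places with two ways of leaving it, which cost $m$ and $m-1$ tokens. Two consecutive cycle lengths are used in the same way in Wielandt's extremal example for primitive matrices [Wie50].

*Proof of Theorem 2.4.* The upper bounds in (1) and (2) follow from Corollary 2.3. If a single pair $(M,M')$ has a cut-off, the proofs above show that the final $U$ links $M$ to $M'$ and that $M'-M\in\operatorname{lat}(U)$. For nonzero markings, the last part of the Threshold Lemma then gives the upper bound $(1+o(1))w^{2d}$.

For the lower bounds, let $m=w^d$. Take places $p_1,\dots,p_d$ and the transitions

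$$t_i:\ wp_i\to p_{i+1}\quad(1\le i<d),\qquad u:\ wp_d\to0,\qquad u':\ wp_d\to p_1 .$$

The quantity $\sum_iw^{i-1}X(p_i)$ is preserved by each $t_i$. It decreases by $m$ under $u$, and by $m-1$ under $u'$. Moreover $mp_1\xrightarrow{*}0$ and $mp_1\xrightarrow{*}p_1$. Call these two runs a $u$-round and a $u'$-round.

Let $G=\mathbb N m+\mathbb N(m-1)$. By Sylvester's formula, the largest integer outside $G$ is $m^2-3m+1$.

**The pair $(p_1,0)$.** A nonempty run to the marking $0$ must end with $u$. So $np_1\xrightarrow{*}0$ with $n\ge1$ implies $n\in m+G$. Conversely, every $n\in m+G$ is realized by performing the $u'$-rounds first and the $u$-rounds last. The largest failing value is thus $m^2-2m+1$, and the least cut-off is $(m-1)^2+1$.

**Protocols.** Take the same net with $w=2$ and $d-1$ places. Put $\mathit{init}=p_1$ and add a state $\mathit{fin}$. Pad the output of each transition to two tokens, using $\mathit{fin}$. No transition consumes from $\mathit{fin}$, so $n\cdot\mathit{init}\xrightarrow{*}n\cdot\mathit{fin}$ holds exactly when $np_1\xrightarrow{*}0$ holds in the net. The least cut-off is $(2^{d-1}-1)^2+1$.

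**The pair $(2p_1,p_1)$.** If $2np_1\xrightarrow{*}np_1$, then $n\in G$. Conversely, let $n\in G$ be positive, and perform the corresponding rounds in any order. Before each round, $p_1$ holds at least $n+m-1\ge m$ tokens, so the round is possible. The least cut-off is $(m-1)(m-2)=(1-o(1))w^{2d}$. ∎

## 6. The bounded-loss cut-off problem

A number $B$ is a *bounded-loss cut-off* of a protocol if, for every $n$, the configuration $n\cdot\mathit{init}$ can reach one with at least $n-B$ agents in $\mathit{fin}$. The notion was suggested in [HS20], and [BER23] decide the existence of such a number in polynomial time.

**Theorem 6.1.** *Among protocols with $d\ge3$ states that have a bounded-loss cut-off, the maximum of the least one is $\Theta(2^d)$.*

*Proof.* For the upper bound, let $U$ be the largest set startable from $\mathit{init}$. Every run from $n\cdot\mathit{init}$ uses only $U$. Take runs with bounded loss, divide their effects by $n$, and let $n\to\infty$. This gives $\mathit{fin}-\mathit{init}\in\operatorname{cone}(U)$.

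By Carathéodory's theorem, Cramer's rule and Proposition 3.1, there are $y\in\mathbb N^U$ and an integer $1\le g\le2^d$ with $\mathcal A_Uy=g(\mathit{fin}-\mathit{init})$.

Number $P_U$ starting with the reverse of a filling order. Lemma 4.3 gives $n_1\cdot\mathit{init}\xrightarrow{*}X\ge H$ with $n_1=O(2^d)$. For $n\ge n_1$, write $n-n_1=qg+r$ with $0\le r<g$. The Scheduling Lemma yields

$$n\cdot\mathit{init}\ \xrightarrow{*}\ X+(qg+r)\cdot\mathit{init}\ \xrightarrow{*}\ X+qg\cdot\mathit{fin}+r\cdot\mathit{init}.$$

At most $n_1+2^d$ agents are lost. The same bound is trivial for $n<n_1$.

For the lower bound, take the states $q_1=\mathit{init},q_2,\dots,q_{d-2},\bot,\mathit{fin}$ and the transitions

$$2q_i\to q_{i+1}+\bot\quad(i<d-2),\qquad 2q_{d-2}\to2\,\mathit{fin},\qquad q+\mathit{fin}\to2\,\mathit{fin}\quad(\text{every state }q).$$

The sum $\sum_i2^{i-1}X(q_i)$ stays equal to $n$ until $\mathit{fin}$ is first marked. Hence no agent reaches $\mathit{fin}$ if $n<2^{d-2}$, whereas all agents can reach it if $n\ge2^{d-2}$. The least bounded-loss cut-off is $2^{d-2}-1$. ∎

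## 7. Conclusion

The cut-off problem remains in P with any number of parameters, and one threshold of order $w^{2d}$ serves all markings of a net. This threshold is optimal up to an absolute constant. For single pairs of nonzero markings, the leading constant tends to 1 as the arity grows.

We have not determined the leading constant for a fixed arity, and we made no attempt to optimize the factor $5\cdot10^4$. In particular, we do not know whether a protocol with $d$ states can have least cut-off larger than $(2^{d-1}-1)^2+1$.
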